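\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Higher secant varieties of smooth toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_P$ be the toric variety of a smooth $n$-dimensional polytope $P$.
For every $k\le (n+1)/2$ we prove that a general point of $\Sec_kX_P$ lies
in the span of a unique $k$-tuple of points of $X_P$, unless $P$ fits in
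twice the standard simplex or $X_P$ is a scroll over one of finitely many
bases of dimension less than $k$. For $k=3$ we find the dimension, the
degree and the number of such tuples for all smooth $P$. This extends the
theorem of Cox and Sidman on secant lines. For an arbitrary toric variety
$X_A$ we compute $\dim\Sec_kX_A$ for all but at most $n-1$ values of $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be an irreducible complex variety of dimension $n$, and
fix $k\ge2$. A \emph{decomposition} of $z\in\PP^r$ is an unordered $k$-tuple
of points of $X$ whose span contains $z$. The closure of the set of points
that have a decomposition is the secant variety $\Sec_kX$. Its dimension is
at most $k(n+1)-1$, with equality exactly when its general point has finitely
many decompositions. If there is only one, $X$ is \emph{$k$-identifiable}. We
study these notions for the toric variety $X_P\subset\PP^r$ embedded by all
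the lattice points of a smooth polytope $P\subset\RR^n$.

The case $k=2$ was settled by Cox and Sidman \cite{CS}. They showed that
$X_P$ is $2$-identifiable unless $P$ fits in $2\Delta_n$, where $\Delta_n$ is
the standard simplex, and they found the dimension and degree of $\Sec_2X_P$
in all cases. For larger $k$ much is known about particular families, such as
Veronese varieties \cite{AH}, Segre varieties \cite{AOP,CGG}, rational normal
scrolls \cite{CJ} and toric surfaces \cite{Po}. For general polytopes the
results known to us are sufficient conditions. There is Draisma's tropical
bound \cite{Dr}, and Laface, Massarenti and Rischter \cite{LMR} prove that
the dimension is $k(n+1)-1$ when every hyperplane misses at least $k(n+1)$
lattice points of $P$. Massarenti and Mella \cite{MM} turn such bounds into
identifiability results. Choi \cite{Choi} computes $\deg\Sec_3X$ for $5$-very
ample embeddings.

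Three kinds of polytopes will be exceptional. Polytopes are always considered
up to affine automorphisms of $\ZZ^n$.

\begin{ex}\label{ex:sub}
For $p\ge1$ and $q\ge0$ with $p+q=n+1$, let $V_{p,q}$ be the polytope of the
monomials $u_iu_j$ and $u_iw_l$ in variables $u_1,\dots,u_p,w_1,\dots,w_q$.
Thus $V_{1,n}=\Delta_n$ and $V_{n+1,0}=2\Delta_n$. By \cite[Theorem 4.6]{CS},
the smooth $n$-dimensional subpolytopes of $2\Delta_n$ are the $V_{p,q}$ and
the products of two standard simplices.
\end{ex}

\begin{ex}\label{ex:scroll}
Let $Q_0,\dots,Q_s\subset\RR^b$, $s\ge0$, be smooth $b$-dimensional polytopes
with the same normal fan. They define ample line bundles $L_j$ on a toric
variety $Y$. Placing them over the vertices of $\Delta_s$ and taking the
convex hull gives a smooth polytope $Q_0*\dots*Q_s$ of dimension $b+s$, with
toric variety $\PP(\bigoplus L_j)$. We call it a \emph{scroll over} $Y$. For
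$Y=\PP^1$ the $Q_j$ are segments of lengths $d_j$, and we put
\[
\mu=\textstyle\sum_j\max\{d_j-2,0\}.
\]
For $Y=\PP^1\times\PP^1$ they are $c_j\times d_j$ rectangles, and we put
\[
\mu=\textstyle\sum_jc_jd_j,\qquad \nu=\sum_j(c_j+d_j-2).
\]
\end{ex}

\begin{ex}\label{ex:sporadic}
Cutting one corner, or two opposite corners, off the square $[0,2]^2$ gives
\emph{the pentagon} and \emph{the hexagon}. These are the polygons of the del
Pezzo surfaces in $\PP^7$ and $\PP^6$. The cube $\Delta_1^4$ gives
$(\PP^1)^4\subset\PP^{15}$, whose third secant variety is known to have
dimension only $13$ \cite{CGG}.
\end{ex}

Our first theorem concerns every $k$.

\begin{thm}\label{thm:allk}
Let $P$ be a smooth polytope of dimension $n\ge2k-1$. Then $X_P$ is
$k$-identifiable, and so $\dim\Sec_kX_P=k(n+1)-1$, unless $P$ is
\begin{enumerate}
\item a subpolytope of $2\Delta_n$, or
\item a scroll $Q_0*\dots*Q_s$ over a base of dimension $b\le k-1$, in which
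either some $Q_j$ has fewer than $k$ lattice points, or at most $k$ of the
$Q_j$ have more than $k+b$ lattice points.
\end{enumerate}
For each $k$, only finitely many bases occur in {\rm(2)}.
\end{thm}

Both kinds of exception are needed, the bound on $b$ is sharp for every $k$,
and the bound on $n$ is sharp for $k=3,4,5$; see Remark~\ref{rmk:sharp}. For
$k=3$ we obtain the full analogue of the theorem of Cox and Sidman.

\begin{thm}\label{thm:three}
For a smooth polytope $P$ of any dimension $n$, the dimension and degree of
$\Sec_3X_P$ are as follows.
{\footnotesize
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|l|c|c|}\hline
&P&\dim\Sec_3X_P&\deg\Sec_3X_P\\ \hline\hline
\mathrm{(a)}&\Delta_n,\ \text{\rm pentagon, hexagon}&r&1\\ \hline
\mathrm{(b)}&V_{p,q}\quad(p\ge3)&3n-1&
 \int c(\Sym^2U\oplus U^{\oplus q})^{-1}\\ \hline
\mathrm{(c)}&\Delta_{p-1}\times\Delta_{q-1}\quad(p,q\ge3)&3n-4&
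 \int c(U^{\oplus q})^{-1}\\ \hline
\mathrm{(d)}&\text{\rm scroll over }\PP^1\text{\rm\ with}&
 \min\{r,r-\mu+3\}&\max\{1,\binom\mu3\}\\[-4pt]
&\mu\le2\text{\rm\ or some }d_j=1&&\\ \hline
\mathrm{(e)}&\text{\rm scroll over }\PP^1\times\PP^1,\ \nu\le2&
 \min\{r,r-\mu+3\}&\max\{1,\binom\mu3\}\\ \hline
\mathrm{(f)}&\Delta_1^4&13&16\\ \hline
\mathrm{(g)}&\text{\rm all others}&3n+2&\gamma(P)\\ \hline
\end{array}
\]}%
Here $U$ is the tautological subbundle on the Grassmannian $G(3,p)$, and
$\gamma(P)$ is the explicit sum \eqref{eq:gamma} formed from the vertices and
edge vectors of $P$. A general point of $\Sec_3X_P$ has infinitely many
decompositions in rows {\rm(a)--(f)}, and exactly one in row {\rm(g)}.
\end{thm}

\begin{cor}\label{cor:defective}
The dimension of $\Sec_3X_P$ is less than $\min\{r,3n+2\}$ exactly in row
{\rm(b)} with $p\ge4$, row {\rm(c)} with $p,q\ge4$, rows {\rm(d)} and
{\rm(e)} with $\mu\ge4$, and row {\rm(f)}.
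\end{cor}

The alternative ``one or infinitely many'' goes no further.

\begin{cor}\label{cor:alternative}
There is a smooth polytope $P$ for which a general point of $\Sec_kX_P$ has
finitely many, but at least two, decompositions if and only if $k\ge4$.
\end{cor}

Our last theorem addresses large $k$ and needs no smoothness. For
$B\subset\ZZ^n$, let $\rk B$ be the largest number of affinely independent
points in $B$.

\begin{thm}\label{thm:matroid}
Let $X_A$ be the projective toric variety of a finite set $A\subset\ZZ^n$
with $\rk A=n+1$. For all but at most $n-1$ values of $k$,
\begin{equation}\label{eq:matroid}
\dim\Sec_kX_A+1=\min_{B\subset A}\bigl(k\rk B+|A\setminus B|\bigr).
\end{equation}
Moreover, let $\kappa$ be the minimum of $|A\setminus B|/(n+1-\rk B)$ over
all $B\subset A$ with $\rk B\le n$. Then $\dim\Sec_kX_A=k(n+1)-1$ holds for
$k\le\kappa-n/2$ and fails for $k>\kappa$.
\end{thm}

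The right side of \eqref{eq:matroid} is the rank of the $k$-fold union of the
matroid of $A$. The relation between secant varieties and matroid unions is
studied in \cite{MST}.

\begin{rmk}
For $k\ge4$ we do not obtain a complete classification.
Theorem~\ref{thm:allk} leaves open the range $n\le2k-2$ and some of the
scrolls in (2). We also do not list the exceptional values in
Theorem~\ref{thm:matroid}. Such a list would contain the classification of
all defective Segre--Veronese varieties.
\end{rmk}

The proofs follow the plan of \cite{CS} in one respect: we look for small
configurations inside $P$ that force uniqueness. Section~\ref{sec:vertex}
describes the lattice points near a vertex. In Section~\ref{sec:count} we find
among them a sum of three sets to which Kruskal's theorem on tensors applies,
and this gives Theorem~\ref{thm:allk}. Section~\ref{sec:three} treats rows
(a)--(f) and shows that the list is complete. Section~\ref{sec:degree}
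computes the degree in row (g) on a blowup of the Hilbert scheme of three
points, which accounts for the lines in $X_P$. Section~\ref{sec:large}
contains the proofs of Theorem~\ref{thm:matroid} and
Corollary~\ref{cor:alternative}.

\section{Lattice points near a vertex}\label{sec:vertex}

Let $P$ be smooth of dimension $n$. We put a vertex in \emph{standard
position}: it is the origin, and its primitive edge vectors are
$e_1,\dots,e_n$. For $I\subset\{1,\dots,n\}$ write $P_I$ for the face
$P\cap\RR^I$ and $\Delta_I$ for the standard simplex in $\RR^I$. The sum of
the coordinates of $x$ is denoted $|x|$.

\subsection{Rows}
Let $\ell_i$ be the length of the $i$th edge. By smoothness, the edge vectors
at $\ell_ie_i$ are $-e_i$ and $e_j+a_{ij}e_i$ for $j\ne i$, with
$a_{ij}\in\ZZ$. So $P$ has the facet inequality
\[
\varphi_i(x)=\ell_i-x_i+\sum_{j\ne i}a_{ij}x_j\ge0,
\]
and $P\cap(e_j+\RR e_i)$ is the segment from $e_j$ to
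$e_j+(\ell_i+a_{ij})e_i$. We call this segment the \emph{row next to the
edge} in the $2$-face $P_{ij}$. The curve of the edge has self-intersection
$-a_{ij}$ in the surface of $P_{ij}$.

Part (1) of the next lemma is essentially \cite[Lemma 2.5]{CS}.

\begin{lem}\label{lem:cube}
Let $i,j,l$ be distinct.
\begin{enumerate}
\item If $P_{ij}\neq\Delta_2$, then $e_i+e_j\in P$.
\item If none of $P_{ij},P_{il},P_{jl}$ is a triangle, then
$e_i+e_j+e_l\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
If $e_i+e_j\notin P$, the row has length $0$, so $P_{ij}$ is the triangle
with vertices $0,\ell_ie_i,e_j$. A smooth triangle is a multiple of
$\Delta_2$, and (1) follows.

For (2) we may assume $n=3$. Suppose that $\alpha\cdot x\le\beta$ holds on
$P$ but $\alpha_1+\alpha_2+\alpha_3>\beta$. By (1) all $\alpha_i$ are
positive; say $\alpha_1\ge\alpha_2\ge\alpha_3$. Then $2e_1$ is the only
possible lattice point of $P$ with $x_1\ge2$, and those with $x_1=1$ are
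$e_1+e_2$ and points of the form $e_1+qe_3$.

If $2e_1\notin P$, then $P\cap\{x_1=1\}$ is a triangular facet. Every vertex
lies on it or on the parallel facet $P_{23}$, and is joined to the other of
these two facets by exactly one edge. Hence $P_{23}$ is a triangle, contrary
to assumption. So $2e_1\in P$. Then $\ell_1=2$, both rows next to this edge
have length $1$, and $\varphi_1=2-|x|$. Repeating the argument with
$\alpha=(1,1,1)$ and $\beta=2$ gives $2e_2,2e_3\in P$. Thus $P=2\Delta_3$,
again a contradiction.
\end{proof}

\subsection{Blocks}
Write $i\sim j$ if $i=j$ or $P_{ij}$ is a triangle. If $P_{ij}$ and $P_{il}$
are triangles, then $a_{ij}=a_{il}=-1$ and $P_{ijl}=\ell_i\Delta_3$. So
$\sim$ is an equivalence relation. Its classes are the \emph{blocks} at the
vertex.

For a block $I$, the face $P_I$ is a multiple of $\Delta_I$, so the functions
$\varphi_i$, $i\in I$, all define the same facet. We write them as
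\[
\varphi_I=m_0-\sum_{i\in I}x_i+\sum_{j\notin I}(m_j-m_0)x_j .
\]
With $e_0=0$ we then have
\begin{equation}\label{eq:layers}
P\cap(e_j+\RR^I)=e_j+m_j\Delta_I\qquad(j\in\{0,\dots,n\}\setminus I),
\end{equation}
and $m_j\ge1$ by Lemma~\ref{lem:cube}(1). The block is \emph{untwisted} if
all the $m_j$, including $m_0$, equal $1$.

\begin{lem}\label{lem:untwisted}
If $I$ is untwisted, then $P$ is a scroll over a base of dimension $n-|I|$.
If there are exactly two blocks and both are untwisted, then
$P\subset2\Delta_n$.
\end{lem}

\begin{proof}
We have $\varphi_I=1-\sum_{i\in I}x_i$, which gives the second claim. It also
shows that $P$ projects onto $\Delta_I$ and is the convex hull of the faces
$Q_j$ lying over the vertices of $\Delta_I$. A vertex of $P$ lies on exactly
$|I|$ of the facets $\varphi_I=0$ and $x_i=0$ ($i\in I$), hence on $b=n-|I|$
others. These $b$ facets meet in a face of dimension $|I|$. It has at most
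one vertex in each $Q_j$, hence exactly one. The tangent cones of the $Q_j$
at these vertices are cut out by the same $b$ linear forms. Therefore the
$Q_j$ have the same normal fan.
\end{proof}

\section{Counting decompositions}\label{sec:count}

In this section we prove Theorem~\ref{thm:allk}. Put $A=P\cap\ZZ^n$, and let
$\TT$ be the group of functions $p(a)=\lambda t^a$ on $\ZZ^n$, where
$\lambda\in\CC^*$ and $t\in(\CC^*)^n$. Their restrictions to $A$ form the
dense orbit of the cone over $X_P$ in $\CC^A$. The tangent space to the cone
at $p$ is $T_p=\{fp: f\text{ an affine function}\}$. By Terracini's lemma,
$\dim\Sec_kX_P+1$ is the dimension of a sum of $k$ general spaces $T_p$.

\subsection{Kruskal triples}

\begin{defin}
A set $S\subset\ZZ^n$ is \emph{rigid} if the following holds for general
$p_1,\dots,p_k\in\TT$: whenever $q_1,\dots,q_k\in\TT$ satisfy
$\sum q_i=\sum p_i$ on $A$, they can be renumbered so that $q_i=p_i$ on $S$.
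Finite sets $B,C,D\subset\ZZ^n$ form a \emph{Kruskal triple} if
$B+C+D\subset A$ and
\[
\min\{|B|,k\}+\min\{|C|,k\}+\min\{|D|,k\}\ge2k+2 .
\]
\end{defin}

The variety $X_P$ is $k$-identifiable if and only if $\ZZ^n$ is rigid.
Indeed, either condition gives $\dim\Sec_kX_P=k(n+1)-1$, and then a general
point of $\Sec_kX_P$ is not in the span of fewer than $k$ points, nor of a
$k$-tuple that meets the toric boundary. In the same way, if a face of $P$
has a $k$-identifiable toric variety, then its affine lattice is rigid.

Applying Kruskal's theorem after regrouping the variables is a known device
for tensors and forms \cite{SB,COV}. Part (2) below is its toric version.

\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item The affine lattice generated by a rigid set is rigid.
\item If $B,C,D$ is a Kruskal triple, then $B+C+D$ is rigid.
\item If an affine lattice $\Lambda$ is rigid and a translate $\Lambda'$ of
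it contains $k$ points of $A$, then $\Lambda\cup\Lambda'$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), the values of $\sum p_i$ on $B+C+D$ are the
entries of the tensor
\[
\sum_i\lambda_i\,(t_i^b)_{b\in B}\otimes(t_i^c)_{c\in C}\otimes
(t_i^d)_{d\in D}.
\]
Kruskal's theorem \cite{Kr,Rh} says that the $k$ summands of such a tensor
are unique if any $k_1$ of the first factors, any $k_2$ of the second and any
$k_3$ of the third are independent, where $k_1,k_2,k_3\le k$ and
$k_1+k_2+k_3\ge2k+2$. Distinct characters are linearly independent, so for
general $t_i$ we can take $k_1=\min\{|B|,k\}$, and likewise for $C$ and $D$.

For (3), if $q_i=p_i$ on $\Lambda$, then $q_i/p_i$ is a constant $c_i$ on
$\Lambda'$. Hence $\sum(c_i-1)p_i=0$ on $A\cap\Lambda'$. The general
functions $p_i$ are independent on this set, so all $c_i=1$.
\end{proof}

\subsection{Three uniqueness criteria}

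\begin{lem}\label{lem:many}
If the blocks $I$ at some vertex satisfy $\sum_I\min\{|I|,k-1\}\ge2k-1$, then
$X_P$ is $k$-identifiable.
\end{lem}

\begin{proof}
Choose a set $S$ of $2k-1$ indices with at most $k-1$ in each block. The
blocks divide $S$ into at least three parts. As long as there are four or
more, merge the two smallest; their union has at most $k-1$ elements. We end
with three parts $S_1,S_2,S_3$. By Lemma~\ref{lem:cube}, the three sets
$\{0\}\cup\{e_i:i\in S_t\}$ form a Kruskal triple, so $\ZZ^S$ is rigid. For
$j\notin S$ there are at least $k$ indices $i\in S$ outside the block of $j$,
and $e_i+e_j\in A$ for each of them. Now apply Lemma~\ref{lem:rigid}(3).
\end{proof}

\begin{lem}\label{lem:large}
Let $I$ be a block with $|I|\ge k-1$ at some vertex. Then $X_P$ is
$k$-identifiable, or $P$ is a subpolytope of $2\Delta_n$, or $I$ is
untwisted.
\end{lem}

\begin{proof}
Assume that $I$ is not untwisted. Each set in \eqref{eq:layers} has at least
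$k$ lattice points. So by Lemma~\ref{lem:rigid}, $X_P$ is $k$-identifiable as
soon as one translate of $\ZZ^I$ is rigid.

\medskip\noindent{\bf Case 1.} Some $m_j\ge3$, or $m_j,m_l\ge2$ with
$j\ne l$. Let $B=C$ be the vertex set of $\Delta_I$. Take
$D=\{e_j,e_j+e_i\}$ with $i\in I$ in the first situation and $D=\{e_j,e_l\}$
in the second. This is a Kruskal triple, and we are done.

\medskip\noindent{\bf Case 2.} $m_0=2$ and all other $m_j=1$. Then
$\varphi_I=2-|x|$, so $P\subset2\Delta_n$.

\medskip\noindent{\bf Case 3.} $m_j=2$ for one $j\ne0$, and all other
$m_l=1$. On the face $G=P_{I\cup\{j\}}$ use the lattice coordinates
$y_0=\varphi_I$ and $y_i=x_i$ ($i\in I$), with unit vectors $\epsilon_i$.
Then $x_j=|y|-1$, and $G$ contains all $y\ge0$ with $1\le|y|\le2$. For
distinct $h,i\in I\cup\{0\}$ let $G_{hi}$ be the $2$-face on which the other
coordinates vanish. Write $h\equiv i$ if $h=i$ or $|y|\le2$ on $G_{hi}$.

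This is an equivalence relation. Indeed, let $h\equiv i$ and $h\equiv i'$
with $h,i,i'$ distinct. Then $2\epsilon_h$ is a vertex, and $G$ has a facet
through it with inequality $y_h+y_i+y_{i'}+\dots\le2$. So $i\equiv i'$.

We claim that $2\epsilon_h+\epsilon_i\in G$ if $h\not\equiv i$. Let
$L\epsilon_h$, $L\ge2$, be the far end of the edge along the $y_h$-axis. The
other edge of $G_{hi}$ at this vertex passes through the last point
$m\epsilon_h+\epsilon_i$ of the next row. If the claim fails, then $m=1$.
Since $2\epsilon_i\in G$, convexity gives $L=2$, so this edge lies on $|y|=2$
and $h\equiv i$.

If $\equiv$ has only one class, then $|y|\le2$ on $G$, so $e_j+2\Delta_I$ is
a face of $P$. At one of its vertices we get a block of size at least $|I|$
with $m_0=2$, and Case 1 or Case 2 applies to that block.

Otherwise let $J$ be a class and $J'$ its complement in $I\cup\{0\}$. Put
\[
B=\{\epsilon_h:h\in J\cup J'\},\quad
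C=\{0\}\cup\{\epsilon_i:i\in J\},\quad
D=\{0\}\cup\{\epsilon_{i'}:i'\in J'\}.
\]
For $h,i\in J$ and $i'\in J'$, the point
$\epsilon_h+\epsilon_i+\epsilon_{i'}$ is the midpoint of
$2\epsilon_h+\epsilon_{i'}$ and $2\epsilon_i+\epsilon_{i'}$, so it lies in
$G$. The case $h\in J'$ is symmetric. Thus $B+C+D\subset G$. Since $|B|\ge k$,
$|C|,|D|\ge2$ and $|C|+|D|\ge k+2$, this is a Kruskal triple. Its sum
generates the lattice of $G$, and we are done.
\end{proof}

For scrolls we use \cite[Theorem 1.5]{MM}: an irreducible nondegenerate
$n$-fold with generically finite Gauss map and
$\dim\Sec_{k+1}X=(k+1)(n+1)-1$ is $k$-identifiable. The Gauss map of a smooth
nonlinear variety is finite \cite{Zak}.

\begin{lem}\label{lem:scroll}
Let $P=Q_0*\dots*Q_s$ with $s\ge k$ and base of dimension $b$. Suppose that
every $Q_j$ has at least $k$ lattice points, and that $Q_0,\dots,Q_k$ have
more than $k+b$. Then $X_P$ is $k$-identifiable.
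\end{lem}

\begin{proof}
By Lemma~\ref{lem:rigid}(3) we may assume $s=k$. By \cite{MM} it suffices to
rule out a nontrivial relation $\sum_{i=0}^kf_ip_i=0$ on $A$, with $f_i$
affine and $p_i$ general. On $Q_j$ we have $p_i(a)=w_{ij}y_i^a$, with general
$w_{ij}\in\CC^*$ and $y_i\in(\CC^*)^b$. So the relation reads
\begin{equation}\label{eq:system}
\sum_i\bigl(w_{ij}v_i(a)+c_{ij}\bigr)y_i^a=0
\qquad(a\in Q_j\cap\ZZ^b,\ 0\le j\le s).
\end{equation}
The unknowns are linear forms $v_i$ on $\ZZ^b$ and constants $c_{ij}$. By
semicontinuity we may specialize $(w_{ij})$ to the identity matrix. The
equations for $Q_j$ then express a relation between one tangent space of the
cone over $X_{Q_j}$, of dimension $b+1$, and $k$ further general points.
These are independent because $Q_j$ has at least $k+b+1$ lattice points.
Hence all $v_j$ and $c_{ij}$ vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:allk}}
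Suppose that $X_P$ is not $k$-identifiable and that $P$ is not a subpolytope
of $2\Delta_n$. Fix a vertex. By Lemma~\ref{lem:many} we have
$\sum_I\min\{|I|,k-1\}\le2k-2<n$, so some block $I$ has at least $k$
elements. It is untwisted by Lemma~\ref{lem:large}. If a second block had at
least $k$ elements, it would also be untwisted and there would be no third
block. Lemma~\ref{lem:untwisted} would then give $P\subset2\Delta_n$. So the
other blocks have at most $k-1$ elements in total, and $P$ is a scroll over a
base of dimension $b\le k-1$. Lemma~\ref{lem:scroll} gives the rest of (2).

In case (2) we have $s=n-b\ge k$, so some $Q_j$ has at most $k+b\le2k-1$
lattice points. There are only finitely many smooth polytopes with a given
number of lattice points \cite{BHH}.\qed

\begin{rmk}\label{rmk:sharp}
Subpolytopes of $2\Delta_n$ are never $k$-identifiable, since already two
general tangent spaces are dependent \cite{CS}. Next let $Q$ have dimension
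$b$ and fewer than $k+b$ lattice points. Then the tangent space at $y_1$ and
the points $y_2,\dots,y_k$ satisfy a relation. Multiplying it by $w_{1j}$
solves the system \eqref{eq:system} for $k$ points and $P=Q\times\Delta_s$.
So $X_P$ is not $k$-identifiable, for any $s$. The choice
$Q=\Delta_1\times\Delta_{k-2}$ has $b=k-1$. Finally, $(\PP^1)^4$, $(\PP^2)^3$
and $\PP^2\times\PP^3\times\PP^3$ are defective for $k=3,4,5$ respectively
\cite{AOP}. They have $n=2k-2$ and fall under neither (1) nor (2).
\end{rmk}

\section{The third secant variety}\label{sec:three}

Throughout this section and the next, $k=3$. We first study rows (a)--(f) and
then show that there are no other exceptions.

\subsection{The exceptional polytopes}
Much of this subsection is classical (see \cite{CJ} for row (d) and
\cite{CGG} for row (f)), but the proofs are short. They use the following
fact. If $R$ is a subbundle of the trivial bundle $\CC^{r+1}$ on a projective
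variety, then the top power of the hyperplane class on $\PP(R)$ is
$\int c(R)^{-1}$.

\begin{prop}\label{prop:rows}
The dimensions and degrees in rows {\rm(a)--(f)} are correct, and these
dimensions are less than $3n+2$. Scrolls over $\PP^1$ or $\PP^1\times\PP^1$
that do not satisfy the conditions of {\rm(d)} or {\rm(e)}, respectively, are
$3$-identifiable.
\end{prop}

\begin{proof}
\emph{Row (a).} This is clear for $\Delta_n$. The pentagon gives the
projection of the cubic Veronese surface from two of its points. A plane
cubic that is singular at three general points is the triangle they span, so
it cannot pass through two more general points. By Terracini's lemma
$\Sec_3X_P=\PP^7$. The hexagon gives a further projection.

\emph{Rows (b) and (c).} The cone over $X_{V_{p,q}}$ is the closure of the
set of pairs $(u^2,u\otimes w)$ with $u\in\CC^p$ and $w\in\CC^q$. A sum of
three general pairs lies in $\Sym^2U\oplus(U\otimes\CC^q)$ for a unique
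$U\in G(3,p)$. Conversely, a general element of this space is such a sum, as
one sees by diagonalizing its first component. So
$\PP(\Sym^2U\oplus U^{\oplus q})$ maps birationally onto $\Sec_3X_P$. Its
dimension is $3(p-3)+5+3q=3n-1$. Row (c) is obtained in the same way from
$U\otimes\CC^q$.

\emph{Rows (d) and (e).} Let $M=\OO(3)$ on $\PP^1$, or $M=\OO(1,1)$ on
$\PP^1\times\PP^1$. Then $\mu=\sum h^0(L_j\otimes M^{-1})$. For
$g\in\PP(H^0(M))=\PP^3$, let $R_g\subset\CC^A=\bigoplus H^0(L_j)^*$ be the
annihilator of $\bigoplus g\,H^0(L_j\otimes M^{-1})$. For general $g$ this is
the span of the part of $X_P$ lying over $\{g=0\}$. The $R_g$ form a
subbundle $R$ with quotient $\OO(1)^\mu$, so $\int c(R)^{-1}=\binom\mu3$. The
fibers of $\pi:\PP(R)\to\PP^r$ are cut out in $\PP^3$ by $\mu$ linear
equations. Hence $\pi$ is surjective if $\mu\le3$. If $\mu\ge3$, it is
birational onto a variety of dimension $r-\mu+3$ and degree $\binom\mu3$.

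Over $\PP^1$, the space $R_g$ is spanned by three fibers of the scroll, so
the image of $\pi$ is $\Sec_3X_P$. The three fibers are independent if and
only if all $d_j\ge2$. So $X_P$ is $3$-identifiable if all $d_j\ge2$ and
$\mu\ge3$, and otherwise the dimension is less than $3n+2$.

Over $\PP^1\times\PP^1$, three general points lie on a unique conic
$\{g=0\}$. Above the conic lies a scroll over $\PP^1$ with segments of
lengths $c_j+d_j\ge2$, and the invariant $\mu$ of that scroll is $\nu$. If
$\nu\le3$, its third secant variety fills $\PP(R_g)$, so the image of $\pi$
is again $\Sec_3X_P$. Since $\dim\PP(R)=3n-1+\nu$, this settles $\nu\le2$. If
$\nu=3$, then $\mu>\nu$, so $\pi$ is birational. The scroll above the conic
is $3$-identifiable, and hence so is $X_P$. If $\nu>3$, shrink the rectangles
until $\nu=3$. Then $\ZZ^n$ is rigid for a subset of $A$, hence for $A$.

\emph{Row (f).} The determinants $F$ and $G$ of the $4\times4$ flattenings
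$12|34$ and $13|24$ vanish on $\Sec_3X_P$. The quartic $F=0$ is the union of
the spaces $\PP(g^\perp\otimes\CC^2\otimes\CC^2)$, where $g$ is a bilinear
form on the first two factors. The degenerate $g$ sweep out an irreducible
set of dimension at most $13$ on which $G$ is not identically zero. The
nondegenerate $g$ form one orbit. For these, the space is spanned by a copy
of $X_{2\Delta_1\times\Delta_1\times\Delta_1}$ in $X_P$, whose third secant
variety is a quartic hypersurface by row (e). So $G$ restricts to the
equation of this hypersurface, at a general point of which $F=0$ is smooth.
Therefore $F$ and $G$ cut out $\Sec_3X_P$ and meet generically transversally.
\end{proof}

\subsection{Classification}
Any sets with $B+C+D\subset A$ and sizes at least $3,3,2$ now form a Kruskal
triple. In this subsection $D=\{0,e_1\}$ unless stated otherwise. Write
$S_{c,d}$ for the trapezoid that is the scroll with segments of lengths $c$
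and $d$.

\begin{lem}\label{lem:polygon}
Let $P$ be a smooth polygon that is not a triangle. Then $X_P$ is
$3$-identifiable unless $P$ is some $S_{c,d}$, the square $[0,2]^2$, the
pentagon or the hexagon.
\end{lem}

\begin{proof}
Assume that $P$ is not an $S_{c,d}$, so it has height at least $2$ over each
edge. Take an edge $[0,\ell e_1]$ in standard position, with next row of
length $m\ge1$. If $m=1$, then $x_1+(\ell-1)x_2\le\ell$ on $P$. This gives
$x_1\le1$, or $x_2\le1$, or $P=2\Delta_2$, all of which are excluded. So
$m\ge2$ for every edge.

If $m=2$ for every edge, then the rows next to adjacent edges have the same
midpoint. So one lattice point is at distance $1$ from all edges, and $P$ is
the anticanonical polygon of one of the five toric del Pezzo surfaces. Apart
from $3\Delta_2$ and the three in the statement, there is only
$\Delta_2+\Delta_2+[0,e_1]$, which comes with a Kruskal triple.

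Now let $m\ge3$. The rows next to the two adjacent edges contain $(1,2)$ and
$(2m-\ell-1,2)$. So at heights $0,1,2$ the polygon contains $[0,\ell]$,
$[0,3]$ and, if $\ell\le3$, $[1,5-\ell]$. Writing $ij$ for the point $(i,j)$,
we get the following Kruskal triples, whose sums generate $\ZZ^2$.
\[
\begin{array}{c|c|c|l}
\ell&B&C&B+C+D\text{ at heights }0,1,2\\ \hline
\ge4&00,10,20&00,10,01&[0,4],\ [0,3],\ \emptyset\\
3&00,10,01&00,10,11&[0,3],\ [0,3],\ [1,2]\\
2&00,01,11&00,10,11&[0,2],\ [0,3],\ [1,3]\\
1&00,01,11&00,11,21&[0,1],\ [0,3],\ [1,4]
\end{array}
\]
Lemma~\ref{lem:rigid} completes the proof.
\end{proof}

\begin{lem}\label{lem:notriangle}
Suppose that $n\ge3$, that no $2$-face of $P$ is a triangle, and that $X_P$
is not $3$-identifiable. Then $P$ is $\Delta_1^4$ or a scroll over
$\PP^1\times\PP^1$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:many} gives $n\le4$. No face $P_I$ with $|I|\ge2$ has a rigid
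lattice. Otherwise Lemma~\ref{lem:rigid}(3) would apply, because $e_j+\ZZ^I$
contains the points $e_j$ and $e_j+e_i$ ($i\in I$) of $A$.

Consider an edge $[0,\ell e_1]$ in standard position, and put $a_j=a_{1j}$.
We claim that
\begin{equation}\label{eq:one}
\text{at most one of the $a_j$ is nonzero.}
\end{equation}
Suppose $a_2a_3\ne0$. Apply Lemma~\ref{lem:cube} at both ends of the edge. It
shows that over each $(x_2,x_3)\in\{0,1\}^2$ the face $P_{123}$ contains the
segment $0\le x_1\le\ell+a_2x_2+a_3x_3$, and that these four segments have
positive length. Let $B$ be $\{0,e_2,e_1+e_2\}$ if $a_2>0$ and
$\{0,e_2,e_1\}$ if $a_2<0$. Define $C$ in the same way from $e_3$ and $a_3$.
This gives a Kruskal triple whose sum generates the lattice of $P_{123}$, a
contradiction.

\medskip\noindent{\bf Case 1.} $n=4$. If every edge has $\ell=1$ and all
$a_j=0$, then $P=\Delta_1^4$. Otherwise, by \eqref{eq:one}, some edge has
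$a_3=a_4=0$ and either $\ell\ge2$ or $a_2>0$. Take $B=\{0,e_2,e_1\}$ or
$B=\{0,e_2,e_1+e_2\}$ accordingly, and $C=\{0,e_3,e_4\}$. As above, this
gives a Kruskal triple. Its sum generates $\ZZ^4$, a contradiction.

\medskip\noindent{\bf Case 2.} $n=3$. If all facets are rectangles, then $P$
is a box. It cannot contain $\Delta_2+\Delta_2+[0,e_3]$, so it has a side of
length $1$ and is a scroll over $\PP^1\times\PP^1$.

Let $F$ be a facet that is not a rectangle. By Lemma~\ref{lem:polygon} it is
the pentagon, the hexagon, or $S_{c,d}$ with $c<d$. The rows next to its
edges in the adjacent facets bound a parallel polygon $F'$. If the row next
to an edge \emph{within} $F$ differs in length from the edge, then by
\eqref{eq:one} the corresponding edges of $F$ and $F'$ have equal length. By
inspection this covers all edges of $F$ but at most two, and those two are
not parallel. The edge vectors of a polygon sum to zero, so $F'=F+u$ for a
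vector $u$.

The hexagon is $\Delta_2+(-\Delta_2)$ and lies in the pentagon. For
$2\le c<d$, the trapezoid $S_{c,d}$ contains $\{0,e_1,2e_1\}+\{0,e_1,e_2\}$.
With $D=\{0,u\}$ these would give Kruskal triples generating $\ZZ^3$. Hence
$F=S_{1,d}$ with $d\ge2$.

In particular all facets are quadrilaterals, so there are six of them, and
the four adjacent to $F$ are parallel to $u$. In suitable coordinates
\[
P=\{0\le y\le1,\ 0\le x\le d-(d-1)y,\ 0\le z\le\psi(x,y)\}
\]
with $\psi$ affine. The facet $y=0$ has an edge of length $d\ge2$ whose next
row has the same length. So it is not an $S_{1,d'}$, and must be a rectangle.
Thus $\psi$ does not depend on $x$, and $P$ is the scroll formed by the
rectangles $y=0$ and $y=1$.
\end{proof}

\begin{thm}\label{thm:unique}
If $P$ belongs to row {\rm(g)}, then $X_P$ is $3$-identifiable.
\end{thm}

\begin{proof}
Suppose not. By Example~\ref{ex:sub}, the smooth subpolytopes of $2\Delta_n$
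all belong to rows (a)--(d), so $P$ is not one of them. By
Proposition~\ref{prop:rows}, $P$ is not a scroll over $\PP^1$ or
$\PP^1\times\PP^1$; in particular $n\ge2$. By Lemmas~\ref{lem:polygon} and
\ref{lem:notriangle}, $P$ has a triangular face. So some vertex has a block
$I$ with $|I|\ge2$. All such blocks are untwisted by Lemma~\ref{lem:large}.

Lemma~\ref{lem:untwisted} shows that $P=Q_0*\dots*Q_s$ with $s=|I|$. The base
has dimension $b\ge2$, and by the same lemma there are at least two blocks
besides $I$. If $b\ge3$, then Lemma~\ref{lem:many} applies. So $b=2$, and the
base is neither $\PP^2$ nor $\PP^1\times\PP^1$. It therefore has an invariant
curve of negative self-intersection. In each $Q_j$, the row next to the
corresponding edge has length at least $2$. Hence, in suitable coordinates on
$\RR^2$, each $Q_j$ has a vertex $v_j$ with
$v_j+\{0,e_2,e_1+e_2\}+\{0,e_1\}\subset Q_j$. Taking $C=\{v_0,\dots,v_s\}$ we
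get a Kruskal triple whose sum generates $\ZZ^n$, a contradiction.
\end{proof}

\section{The degree formula}\label{sec:degree}

We compute the degree in row (g) by localization on a Hilbert scheme, a
method that goes back to Ellingsrud and Str\o mme \cite{ES}. The difficulty is
that three points on a line of $X_P$ do not span a plane.

\subsection{The formula}
The Hilbert scheme $H$ of length $3$ subschemes of $X_P$ is smooth and
irreducible of dimension $3n$ \cite{Ch}. Let $E$ be the rank $3$ bundle on $H$
with fibers $H^0(\OO_\xi(1))$. We regard lattice points as linear elements of
the polynomial ring $\Sym\ZZ^n$.

A torus fixed point $\xi\in H$ is a union of monomial schemes supported at
distinct vertices. Let $u_1,\dots,u_n$ be the edge vectors at a vertex $v$, in
any order. A component at $v$ contributes to $E_\xi$ either the weights
$v,v+u_1,\dots,v+(p-1)u_1$ with $1\le p\le3$, or the weights $v,v+u_1,v+u_2$.
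The product of its tangent weights, read off from
$\mathrm{Hom}(\mathcal I,\OO/\mathcal I)$, is respectively
\begin{gather*}
p!\,(-u_1)^p\prod_{j\ge2}\prod_{i=0}^{p-1}(iu_1-u_j),\\
u_1^2u_2^2(u_1-2u_2)(u_2-2u_1)\prod_{j\ge3}(-u_j)(u_1-u_j)(u_2-u_j).
\end{gather*}
Let $\varepsilon_\xi$ be the product of these over the components of $\xi$.
Let $h$ be the complete homogeneous symmetric polynomial of degree $3n$ in
three variables.

Call $\xi$ \emph{aligned} if it lies on the line given by an edge $[v,w]$ of
length $1$. If $\xi$ is not aligned, let $g_\xi$ be the value of $h$ at the
three weights of $E_\xi$. If $\xi$ is aligned, with length $p\in\{0,1,2,3\}$
at $v$, these weights are $v$, $w$ and $q=v+(p-1)(w-v)$. Orient the $n-1$
rows next to the edge from $v$ to $w$. Let $N_\xi$ consist of the first $p$
and the last $3-p$ lattice points of each row; a row with at most three
lattice points is taken whole. Put
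\[
g_\xi=\sum_{c\in N_\xi}h(v,w,c)
\prod_{c'\in N_\xi\setminus\{c\}}\frac{q-c'}{c-c'} .
\]
Finally, summing over all fixed points, set
\begin{equation}\label{eq:gamma}
\gamma(P)=\sum_\xi g_\xi/\varepsilon_\xi .
\end{equation}
We will see that this rational function is a constant.

\subsection{The locus of aligned triples}
The evaluation map $\mathrm{ev}:H^0(\OO_{X_P}(1))\otimes\OO_H\to E$ has rank
at least $2$ everywhere. Let $Z\subset H$ be the subscheme defined by its
$3\times3$ minors.

\begin{lem}\label{lem:Z}
The scheme $Z$ is smooth. Its fixed points are the aligned $\xi$, and its
normal space at $\xi$ has the distinct weights $q-c$, $c\in N_\xi$.
\end{lem}

\begin{proof}
At a fixed point, $\mathrm{ev}$ is surjective if and only if the weights of
$E_\xi$ are three distinct points of $A$. This fails exactly when $\xi$ is
aligned. The singular locus of $Z$ is closed and torus invariant, so it
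suffices to prove smoothness at these points.

Take $[v,w]=[0,e_1]$ in standard position, and put $a_j=a_{1j}\ge-1$. The
union of the two charts at $v$ and $w$ has Cox coordinates
$s_0,s_1,y_2,\dots,y_n$. Setting $s_0=1-t$ and $s_1=t$ gives an affine space
that contains $\xi$, on which
\[
\chi^x=t^{x_1}(1-t)^{\varphi_1(x)}y_2^{x_2}\cdots y_n^{x_n}\qquad(x\in A).
\]
Local coordinates on $H$ are the coefficients of a monic cubic $f(t)$ and of
polynomials $y_j(t)$ of degree at most $2$. Since $\chi^0=1-t$ and
$\chi^{e_1}=t$, the ideal of $Z$ is generated by the coefficients of $t^2$ in
the remainders of the $\chi^x$ modulo $f$.

The sections in the $j$th row span the multiples $t^iy_j$ with
$0\le i\le1+a_j$. The resulting equations are triangular in the coefficients
of $y_j$. They generate the ideal of the linear conditions
$\deg y_j\le-a_j$, which means $y_j=0$ when $a_j>0$. Under these conditions
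every nonzero $\chi^x$ has degree at most
$x_1+\varphi_1(x)-\sum a_jx_j=1$, so the other equations hold as well. Thus
$Z$ is smooth.

The normal space embeds in
$\mathrm{Hom}(\ker\mathrm{ev}_\xi,\mathrm{coker}\,\mathrm{ev}_\xi)$, whose
weights are $q-c$ for $c\in A\setminus\{v,w\}$, each occurring once. The
equations show that the $j$th row supplies $\min\{3,2+a_j\}$ of these points
$c$, and that there are no others. If $a_j\le1$, this is the whole row. If
$a_j\ge1$, all three tangent weights in the direction of $y_j$ are normal.
They are $ie_1-e_j$ for $0\le i<p$ and $-(i+a_j)e_1-e_j$ for $0\le i<3-p$. As
$q=(p-1)e_1$, they correspond to the first $p$ and the last $3-p$ points of
the row.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three} and
Corollary~\ref{cor:defective}}
By Proposition~\ref{prop:rows} and Theorem~\ref{thm:unique}, only the degree
in row (g) remains. Let $\tilde H$ be the blowup of $H$ along $Z$. It is
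smooth by Lemma~\ref{lem:Z}. The ideal of minors becomes invertible on
$\tilde H$, so the image of $\mathrm{ev}$ there is a rank $3$ bundle $E'$.
The planes $\PP(E'^\vee)$ sweep out $\Sec_3X_P$, and they do so birationally
by Theorem~\ref{thm:unique}. Hence
$\deg\Sec_3X_P=\int_{\tilde H}c(E'^\vee)^{-1}$.

We evaluate the integral by the localization formula \cite{AB}. A fixed point
outside $Z$ contributes $g_\xi/\varepsilon_\xi$. Over an aligned $\xi$ there
is one fixed point for each $c\in N_\xi$. There $E'$ has weights $v,w,c$, and
each tangent weight $q-c'$ with $c'\ne c$ is replaced by $c-c'$. So these
points together contribute $g_\xi/\varepsilon_\xi$, and the degree is
$\gamma(P)$.

The corollary follows by comparing the dimensions in rows (a)--(f) with
$r$.\qed

\section{Larger values of $k$}\label{sec:large}

\subsection{Arbitrary sets of lattice points}
The exchange step in the next proof is due to \AA dlandsvik \cite{Ad}.
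Taveira Blomenhofer and Casarotti \cite{TC} combined it with a group acting
irreducibly on the ambient space. We use the torus instead, whose invariant
subspaces are the coordinate subspaces.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $S_j\subset\CC^A$ be a sum of $j$ general spaces $T_p$. Put
$r_j(A)=\dim S_j$ and $\delta_j=r_j-r_{j-1}$. Restricting functions to $B$
gives $r_k(A)\le k\rk B+|A\setminus B|$. This is one inequality in
\eqref{eq:matroid}, and it proves the claim for $k>\kappa$. Let $T$ be the
tangent space at $p=1$, that is, the space of affine functions. By
translation, $\delta_{j+1}=n+1-\dim(T\cap S_j)$. So the $\delta_j$ are
nonincreasing, and $\delta_1=n+1$.

Suppose that $\delta_{j+1}=\delta_{j+2}=\delta$ for some $j\ge0$. We claim
that there is $B\subset A$ with
\begin{equation}\label{eq:plateau}
\rk B=\delta,\qquad r_i(A)=i\delta+|A\setminus B|\quad(i=j,j+1,j+2).
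\end{equation}
The space $U=T\cap S_j$ does not grow when a further general point is added.
Exchanging the $j$ points one at a time, we see that $U$ does not depend on
them. By translation, each $pU$ with $p\in\TT$ lies in a general $S_j$. So
does their span $W$, which is a sum of finitely many of them. Being
$\TT$-invariant, $W$ is the space of functions vanishing on some
$B\subset A$. Since $T\cap W=U$, we get $\rk B=\delta$. Since $W\subset S_j$,
we get $r_i(A)=|A\setminus B|+r_i(B)$ for $i\ge j$. Thus the $(j+2)$nd
increment for $B$ is $\delta$, which is also its first increment. Hence
$r_i(B)=i\delta$ for $i\le j+2$, and \eqref{eq:plateau} follows.

If \eqref{eq:matroid} fails for some $k\ge2$, we must therefore have
$\delta_{k-1}>\delta_k>\delta_{k+1}>\delta_{k+2}$. Then $2\le\delta_k\le n$,
and $\delta_k$ determines $k$. So there are at most $n-1$ such $k$.

Finally, let $k_0$ be the last index with $\delta_{k_0}=n+1$, and let
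$j\ge k_0$ be the first with $\delta_{j+1}=\delta_{j+2}=\delta$. Put
$c=n+1-\delta\ge1$. The increments decrease strictly from index $k_0$ to
index $j+1$, so \eqref{eq:plateau} gives
\[
c\,\kappa\le|A\setminus B|=\sum_{i=1}^j(\delta_i-\delta)\le k_0c+\binom c2 .
\]
As $c\le n+1$, we conclude that $k_0\ge\kappa-n/2$.
\end{proof}

\begin{rmk}
The bound $n-1$ is attained by $2\Delta_n$. Indeed, equality in
\eqref{eq:matroid} forces $\Sec_kX_A$ to have dimension $k(n+1)-1$ or to be a
cone. Neither holds for the symmetric matrices of size $n+1$ and rank at most
$k$ when $2\le k\le n$. Note also that, by \cite{MM}, a smooth $X_A$ is
$k$-identifiable for $k\le\kappa-n/2-1$.
\end{rmk}

\subsection{Two examples}
Together with \cite{CS} and Theorem~\ref{thm:three}, the following examples
prove Corollary~\ref{cor:alternative}.

\begin{ex}
Let $k=4$, and let $X_P\subset\PP^{23}$ be the $5$-dimensional scroll over
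$\PP^1\times\PP^1$ given by $\OO(1,2)^{\oplus2}\oplus\OO(2,1)^{\oplus2}$. We
show that a general point has exactly two decompositions.

For a pencil $\langle f,g\rangle\in G(2,6)$ of forms of bidegree $(1,2)$ in
$(x,y)$, let $J$ be the Jacobian of $f,g$ with respect to $y_0,y_1$, and let
$J_i=\partial J/\partial y_i$. The $J_i$ have bidegree $(2,1)$ and are linear
in the Pl\"ucker coordinates of the pencil. General pencils correspond to
general quadruples $\xi$ of base points. The Jacobian of two independent
binary quadrics is a multiple of $\beta^2$ exactly when both are divisible by
the linear form $\beta$. Hence $J_0$ and $J_1$ vanish on $\xi$.

The forms $J_0,J_1$ are dependent only if $J=\alpha(x)\beta(y)^2$. If
$J\ne0$, then $\beta$ divides $f$ and $g$, and such pencils form a family of
dimension $5$. If $J=0$, the pencil is
$\langle x_0\rho(y),x_1\rho(y)\rangle$, and these form a family of dimension
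$2$. So in general $J_0,J_1$ span the forms of bidegree $(2,1)$ through
$\xi$. A vector $z=(z_1,\dots,z_4)\in\CC^{24}$ then lies in the span of the
four fibers over $\xi$, which are independent, if and only if
\[
z_1,z_2\text{ annihilate }f,g\qquad\text{and}\qquad
z_3,z_4\text{ annihilate }J_0,J_1 .
\]
Over the two special families, the solutions $(\langle f,g\rangle,z)$ have
dimensions at most $5+18$ and $2+20$, so they miss a general $z$. Over the
remaining pencils they form a vector bundle of total dimension $8+16=24$. So
for general $z$ the solution scheme is finite and reduced, and consists of
general pencils. It is the intersection of the quadric $G(2,4)\subset\PP^5$
with four hyperplanes, and therefore has two points.
\end{ex}

\begin{ex}
For $k\ge5$ we adapt a construction used for unbalanced tensors \cite{BCO}.
Take a $c\times2$ rectangle with $c\ge2$, and cut off no corner, one corner
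or two opposite corners, so as to obtain a smooth polygon $Q$ with $k+2$
lattice points. It has an interior lattice point, so by Pick's formula
$X_Q\subset\PP^{k+1}$ has degree $d>k$. Let $P=Q\times\Delta_{k-1}$. A
general point of the ambient space of $X_P$ is a $k\times(k+2)$ matrix. Its
row space is a $(k-1)$-plane that meets $X_Q$ in $d$ points in linearly
general position. The decompositions correspond to the choices of $k$ of
these points, so there are $\binom dk>1$ of them.
\end{ex}

\end{document}
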